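\documentclass{amsart}
\usepackage[utf8]{inputenc}
\usepackage{amssymb,amsmath}

\newcommand{\ind}{\mathbf{1}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Pro}{\mathbb{P}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\dd}{\mathrm{d}}
\newcommand{\e}{\varepsilon}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\sd}{\mathbin{\triangle}}
\newcommand{\av}[1]{\langle #1\rangle}

\newtheorem{theo}{Theorem}
\newtheorem{prop}[theo]{Proposition}
\newtheorem{lem}[theo]{Lemma}

\begin{document}

\title[Propagation of chaos for neurons with dendrites]{Propagation of chaos for neurons interacting through their dendrites}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Fournier, Tanr\'e and Veltz introduced a network of $n$ randomly spiking neurons, each receiving about $N$ connections, in which the fronts travelling along a dendrite annihilate when they meet. They derived a mean-field equation heuristically, proved that it is well-posed, and asked whether the network converges to it. We prove that it does, with or without transmission delay, however slowly $N$ tends to infinity, and under weaker hypotheses than those of their well-posedness theorem. For a merely continuous spiking rate, the network still approaches the set of solutions, but without delay propagation of chaos can fail for H\"older rates of any exponent below $1$. For regular data the error is at most $N^{-1/4+o(1)}$, and the exponent $1/4$ is optimal. The variant with a hard threshold is not treated.
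\end{abstract}

\maketitle

\section{Introduction and motivation}

This paper shows that the soft model of Fournier, Tanr\'e and Veltz \cite{ftv} converges to the limit they predicted, and determines the speed of convergence.

\subsection{Description of the particle system}
There are $n$ neurons. Each has a dendrite $[0,L]$, with the soma at $0$. Independently for all pairs $(i,j)$, neuron $i$ is connected to neuron $j$ with probability $p_n\in(0,1]$. We write $\xi_{ij}=1$ in that case and $\xi_{ij}=0$ otherwise. The synapse sits at an independent position $X_{ij}$, with density $H$, on the dendrite of $j$.

The potentials are initially i.i.d. with law $f_0$ and follow $V'=F(V)$ between jumps. A neuron with potential $v$ spikes at rate $\lambda(v)$. It is then reset to the minimum potential, which we take to be $0$. After a delay $\theta\geq0$, two fronts leave each of its outgoing synapses in opposite directions, at speed $\rho$. Colliding fronts destroy each other. A front that survives until the soma raises the potential there by $w_n$. Throughout the paper,
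$$
N=np_n\to\infty\qquad\hbox{and}\qquad w_n\sqrt N\to w\in(0,\infty).
$$

\subsection{Goal of the paper}
It is shown in \cite{ftv} that the number of fronts reaching a soma is the length of a longest increasing subsequence in the cloud of their starting points. Taking for granted that the neurons become independent, the authors obtain a nonlinear SDE for a typical potential. Their main result \cite[Theorem 8]{ftv} says that this SDE has a unique solution.

Their standing assumption (S1) requires $\lambda$ to be continuous with polynomial growth, $f_0$ to have a matching moment, and $\alpha=\inf\{v\geq0:\lambda(v)>0\}$ to be positive. When $\theta=0$ they add a condition (S2): $\lambda$ is non-decreasing and locally Lipschitz, $f_0$ has compact support, $f_0((\alpha,\infty))>0$ and $F(\alpha)\geq0$. The convergence of the network is left open in \cite[Subsection 1.8]{ftv}. The obstacle is that longest increasing subsequences are sensitive to very weak dependence: moving $\sqrt N$ points out of $N$ can change their length at first order.

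\subsection{Informal description of the main results}
Theorem~\ref{main} says that, under an assumption weaker than (S1) and for any $\theta\geq0$, the limit equation has a solution and nearly all neurons follow a common solution. Theorem~\ref{chaos} gives propagation of chaos in every case covered by \cite[Theorem 8]{ftv}. It also allows $\alpha=0$ and, when $\theta=0$, unbounded initial data and networks that start at rest. Proposition~\ref{counter} shows that (S1) alone is not sufficient when $\theta=0$. Theorem~\ref{rate} identifies the rate $N^{-1/4+o(1)}$.

The proofs start from one observation. The synapses of neuron $j$ act on the rest of the network only through the spike train of $j$. Given the driving noise, and as long as the input of $j$ is bounded, this train has only $O(1)$ possible values. For each of them, the rest of the network is independent of the synapses of $j$. A union bound therefore lets us treat each dendrite as if it were independent of all spike times.

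A second argument is needed on sparse graphs, where rare neurons may receive a very large input. Such neurons have density $e^{-c\sqrt N}$. Since fronts travel at finite speed, their influence is amplified by at most $e^{c'\sqrt N}$, and one can arrange that $c'<c$.

\subsection{Bibliographical comments}
We use the classical coupling with independent copies of the limit, see Sznitman \cite{sz}. Mean-field limits of related networks were established by De Masi, Galves, L\"ocherbach and Presutti \cite{dglp}, by Fournier and L\"ocherbach \cite{fl}, by Inglis and Talay \cite{it} with passive dendrites, and by Jabin and Zhou \cite{jz} on sparse graphs. In these works the contributions of different neurons add up. We know of no earlier convergence result for the network of \cite{ftv}. Isolating one neuron is in the spirit of the cavity method \cite{mpv}, and the decomposition of walks used in Section~\ref{snet} is a form of Viennot's bijection \cite{v}.

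Counting increasing subsequences by a first moment goes back to Hammersley \cite{h}. The law of large numbers for non-uniform clouds is due to Deuschel and Zeitouni \cite{dz} and to Calder, Esedo\=glu and Hero \cite{ceh}. We use it in the form given in \cite{ftv}. Cook and Calder \cite{cc} obtained rates for independent points in any dimension. Our sharp planar rate rests on the fluctuation estimates of \cite{bdj,lm,lmr}, on Johansson's argument for transversal fluctuations \cite{j}, and on the cost of confinement to a strip, which was analysed by Dey, Joseph and Peled \cite{djp}.

\subsection{Perspectives}
The question of \cite{ftv} also concerns a hard model, in which a neuron spikes exactly when it reaches a threshold. Our proofs use the Poisson noise, and that case remains open. We also do not know whether the last condition in (A2) below can be dropped.

\subsection{Plan of the paper}
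Section~\ref{sres} contains the statements. Sections~\ref{sone} and \ref{sden} study one neuron with a given input and one dendrite with given spike times. Theorem~\ref{main} is proved in Section~\ref{snet}, Theorem~\ref{chaos} and Proposition~\ref{counter} in Section~\ref{suni}, and Theorem~\ref{rate} in Section~\ref{srate}.

\section{Main results}\label{sres}

We work on an arbitrary interval $[0,T]$ and write $\|\cdot\|$ for the supremum norm. The constants $c,C>0$ may change from line to line and never depend on $n$. We abbreviate ``with probability tending to $1$'' to \emph{whp}. Set $\lambda^*(v)=\max_{[0,v]}\lambda$. The following condition is always in force.

\smallskip
(A1): The drift $F:\R_+\to\R$ is locally Lipschitz, $F(0)\geq0$ and $F(v)\leq C_F(1+v)$ for some $C_F>0$. The functions $H$ and $\lambda:\R_+\to\R_+$ are continuous, and $\int\lambda^*(a(1+v))f_0(\dd v)<\infty$ for all $a>0$.

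\subsection{The network}
An \emph{input} is a non-decreasing c\`adl\`ag function $r$ with $r_0=0$. Let $V_0\sim f_0$, and let $\pi$ be an independent Poisson measure on $\R_+^2$ with unit intensity. The neuron driven by $r$ is
\begin{equation}\label{sde}
V^r_t=V_0+\int_0^tF(V^r_s)\dd s+r_t-\int_0^t\!\!\int_0^\infty V^r_{s-}\ind_{\{u\leq\lambda(V^r_{s-})\}}\pi(\dd s,\dd u).
\end{equation}
Its \emph{spike train} $\sigma^r$ is the set of times $s\leq T$ of the atoms $(s,u)$ with $u\leq\lambda(V^r_{s-})$. We take i.i.d. copies $(V_0^i,\pi^i)$, independent of the synapses, and denote by $V^{i,r},\sigma^{i,r}$ the corresponding objects.

Write $(s,x)\preceq(s',x')$ if $|x'-x|\leq\rho(s'-s)$, and call a totally ordered set a \emph{chain}. The \emph{arrival time} of $(s,x)$ is $s+x/\rho$. It is non-decreasing along a chain. For a finite set $\Pi\subset\R_+\times[0,L]$, let $A_t(\Pi)$ be the largest size of a chain in $\Pi$ with all arrival times at most $t$. This is monotone and subadditive in $\Pi$.

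A \emph{configuration} is a family $\sigma=(\sigma^i)_{i\leq n}$ of finite subsets of $[0,T]$. A \emph{column} is a family $\zeta=(\xi_i,X_i)_{i\leq n}$. We put
$$
A_t(\zeta,\sigma)=A_t\big(\{(s+\theta,X_i):\ \xi_i=1,\ s\in\sigma^i\}\big).
$$
With $\zeta^j=(\xi_{ij},X_{ij})_{i\leq n}$, the network is defined by
\begin{equation}\label{net}
r^j_t=w_nA_t(\zeta^j,\sigma),\qquad V^j=V^{j,r^j},\qquad\sigma^j=\sigma^{j,r^j},\qquad j=1,\dots,n.
\end{equation}
The inputs up to time $t$ depend only on the spikes up to time $t-\min_{i,j}X_{ij}/\rho$. Hence \eqref{net} is solved uniquely, step by step, and does not explode. By \cite[Proposition 2]{ftv}, $A_t(\zeta^j,\sigma)$ is the number of fronts that reach soma $j$ by time $t$, provided no two starting points lie on a line of slope $\pm\rho$. This holds a.s., because spikes occur at atoms of the $\pi^i$, which are independent of the $X_{ij}$.

\subsection{The limit equation}
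For bounded measurable $g\geq0$, let
\begin{equation}\label{gamma}
\Gamma_t(g)=\sup_\beta\sqrt{\frac2\rho}\int_0^t\sqrt{g(s)H(\beta(s))(\rho^2-\beta'(s)^2)}\,\dd s,
\end{equation}
where $\beta:[0,t]\to[0,L]$ is $\rho$-Lipschitz and $\beta(t)=0$. By approximation, this is the functional of \cite[Definition 4]{ftv}, which uses $C^1$ paths. It equals $\int_0^t\sqrt{2\rho H(0)g}$ if $H$ is maximal at $0$. In all cases,
\begin{equation}\label{glip}
|\Gamma_t(g)-\Gamma_t(\tilde g)|\leq C\int_0^t|\sqrt g-\sqrt{\tilde g}|\leq C\Big(\int_0^t|g-\tilde g|\Big)^{1/2}.
\end{equation}
For a deterministic continuous input $r$, set
$$
h_r(t)=\E[\lambda(V^r_t)]\qquad\hbox{and}\qquad\Phi(r)_t=w\,\Gamma_{(t-\theta)_+}(h_r).
$$
A \emph{solution} is a continuous input $\kappa$ with $\kappa=\Phi(\kappa)$. The process $V^\kappa$ then solves the nonlinear SDE of \cite[Theorem 8]{ftv}. Let $\cS_T$ be the set of solutions on $[0,T]$.

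\begin{theo}\label{main}
Assume (A1) and let $\theta\geq0$. There exists a solution on $[0,\infty)$. For each $T>0$, the set $\cS_T$ is compact and
$$
\inf_{\kappa\in\cS_T}\ \frac1n\sum_{j=1}^n\big(\|r^j-\kappa\|\land1\big)\longrightarrow0\qquad\hbox{in probability.}
$$
\end{theo}

\subsection{Propagation of chaos}
Without delay we need a further condition. It is implied by (S2).

\smallskip
(A2): The rate $\lambda\not\equiv0$ is non-decreasing and locally Lipschitz. If $f_0$ has unbounded support, then $F'$ is bounded above and $\int\mathrm{Lip}(\lambda|_{[0,a(1+v)]})f_0(\dd v)<\infty$ for all $a>0$. If $F(\alpha)<0$, then $H$ is maximal at $0$ or $\sqrt\lambda$ is locally Lipschitz.
\smallskip

For instance, (A1) and (A2) hold if $\lambda(v)=(v-\alpha)_+^p$ with $\alpha\geq0$ and $p\geq2$, $F$ is affine with $F(0)\geq0$, $H$ is continuous and $f_0$ has a moment of order $p$.

\begin{theo}\label{chaos}
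Assume (A1), and either $\theta>0$ or (A2). There is a solution $\kappa$ on $[0,\infty)$ such that, for every $T$ and $j$, we have $\sigma^j=\sigma^{j,\kappa}$ whp and
$$
\|r^j-\kappa\|+\|V^j-V^{j,\kappa}\|\longrightarrow0\qquad\hbox{in probability.}
$$
In particular, any fixed number of potentials converge in law to independent copies of $V^\kappa$. The solution is unique, except possibly when $\theta=0$, $\lambda(\alpha)=F(\alpha)=0$ and $\alpha=\max\operatorname{supp}f_0$. In that case the network selects $\kappa=0$.
\end{theo}

The exception does occur. Take $F=0$, $f_0=\delta_1$, $\lambda(v)=(v-1)_+$, and $H$ constant with $2\rho Hw^2=1$. For small times the equation reads $\kappa'_t=(\kappa_t\exp(-\int_0^t\kappa))^{1/2}$. Besides $0$, it is solved by $\kappa=Y'$, where $Y$ is the positive solution of $Y'=(3-3e^{-Y/2})^{2/3}$ starting from $0$.

The Lipschitz condition in (A2) cannot be relaxed to a H\"older condition.

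\begin{prop}\label{counter}
Let $\theta=0$ and $\beta\in(0,1)$. There are data satisfying (S1), with $H$ constant, $f_0$ compactly supported, and $\lambda$ bounded, non-decreasing and $\beta$-H\"older, with the following property. For any $(p_n)$ with $N\to\infty$, there are weights with $w_n\sqrt N\to1$ and a time $t$ such that $V^1_t$ does not converge in law.
\end{prop}

\subsection{The rate of convergence}
Here we return to the setting (S1)--(S2), with some regularity of $H$.

\smallskip
(A3): The rate $\lambda$ is non-decreasing and locally Lipschitz, $\alpha>0$, $F(\alpha)\geq0$, $f_0$ has compact support and $f_0((\alpha,\infty))>0$. The density $H$ is Lipschitz, and is either positive on $[0,L]$ or maximal at $0$. Finally, $w_n=w/\sqrt N$.

\begin{theo}\label{rate}
Assume (A1) and (A3).

(i) For all $\theta\geq0$, $T>0$ and $\e>0$, whp $\|r^1-\kappa\|+\|V^1-V^{1,\kappa}\|\leq N^{-1/4+\e}$.

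(ii) Suppose also that $\theta>0$, that $\lambda$ is $C^1$, and that $H(x)\leq H(0)-cx$ for some $c>0$. There is $t>\theta$ such that, for all $\e>0$, whp $\kappa_t-r^1_t\geq N^{-1/4-\e}$.
\end{theo}

Both parts apply to the parameters simulated in \cite[Subsection 8.3]{ftv}, where $H(x)=2(1-x)$. For an isolated dendrite with this $H$, \cite[Subsection 8.1]{ftv} reports biases of $-0.14$ at $N=10^4$ and $-0.08$ at $N=8\cdot10^4$. Both are close to $-1.4\,N^{-1/4}$.

\section{One neuron with a given input}\label{sone}

Let $M_0=e^{C_FT}$. Resets only lower the potential, so the Gronwall lemma gives
\begin{equation}\label{gron}
0\leq V^r_t\leq M_0(1+V_0+r_t),\qquad V^r_t\leq M_0(1+r_t-r_{s-})\quad\hbox{if }s\in\sigma^r,\ s\leq t.
\end{equation}
Thus only finitely many atoms matter, and \eqref{sde} is solved pathwise. By (A1), $h_r$ is bounded, and it is continuous if $r$ is. It is the density of the mean measure of $\sigma^r$.

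For $R>0$, let $\cP_R\subset\tilde\cP_R$ be the sets of times in $[0,T]$ of the atoms of $\pi$ with height at most $\lambda^*(M_0(1+R))$ and $\lambda^*(M_0(1+V_0+R))$ respectively. The size $|\cP_R|$ is a Poisson variable. It is independent of $|\tilde\cP_R\setminus\cP_R|$, which is integrable by (A1). We write $\cP^i_R,\tilde\cP^i_R$ for neuron $i$.

\begin{lem}\label{spikes}
Let $r$ be an input, $t\leq T$ and $R>0$.

(i) If $r_t\leq R$, the first spike in $[0,t]$ belongs to $\tilde\cP_R$ and the others belong to $\cP_R$.

(ii) At most $1+r_t/R$ spikes in $[0,t]$ lie outside $\cP_R$.
\end{lem}

\begin{proof}
Point (i) follows from \eqref{gron}. If $s<s'$ are consecutive spikes and $s'\notin\cP_R$, then \eqref{gron} forces $r_{s'-}-r_{s-}>R$. This gives (ii).
\end{proof}

\begin{lem}\label{stab}
Let $r$ be a deterministic continuous input. There are random variables $\delta(r)>0$ and $K<\infty$, depending only on $(V_0,\pi)$, such that a.s. every input $r'$ with $\|r'-r\|\leq\delta(r)$ satisfies $\sigma^{r'}=\sigma^r$ and $\|V^{r'}-V^r\|\leq K\|r'-r\|$. Moreover, $\Phi$ is continuous.
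\end{lem}

\begin{proof}
Let $\|r'-r\|\leq1$, and let $\ell$ be a Lipschitz constant of $F$ on $[0,M_0(2+V_0+r_T)]$. Until the spike trains first differ, the Gronwall lemma applied between spikes gives $|V^{r'}-V^r|\leq2e^{\ell T}\|r'-r\|$. By the compensation formula, a.s. no atom satisfies $u=\lambda(V^r_{s-})$. Since finitely many atoms matter and $\lambda$ is continuous, the trains never differ if $\|r'-r\|$ is small enough.

Next, $\int_0^T|h_{r'}-h_r|\leq\E|\sigma^{r'}\sd\sigma^r|$, which tends to $0$ as $r'\to r$ by dominated convergence. We conclude with \eqref{glip}.
\end{proof}

\section{Number of fronts on an independent dendrite}\label{sden}

In this section $\zeta=(\xi_i,X_i)_{i\leq n}$ has the law of $\zeta^1$ and is independent of everything else. For a fixed configuration $\sigma$ we put
$$
m_t(\sigma)=\E[A_t(\zeta,\sigma)],\qquad\av\sigma_q=\frac1n\sum_{i=1}^n|\sigma^i|^q.
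$$
Set operations on configurations are performed neuron by neuron.

\begin{lem}\label{expo}
Let $\sigma^1,\dots,\sigma^n$ be independent random finite subsets of $[0,T]$, let $b$ be a nonnegative function and let $0\leq s<t$. Consider the chains in the cloud of $(\zeta,\sigma)$ that have arrival times in $(s,t]$ and use each neuron at most once. Let $W$ be the largest value, over these chains, of the sum of $b(|\sigma^i|)$ over the neurons used. Then
$$
\log\E[e^W]\leq2\Big(\rho\|H\|(t-s)\,p_n\sum_{i=1}^n\E\big[|\sigma^i|e^{b(|\sigma^i|)}\big]\Big)^{1/2}.
$$
\end{lem}

\begin{proof}
Condition on $\sigma$, and choose $k$ distinct neurons and one spike of each. The $k$ arrival times are independent, with densities at most $\rho\|H\|$. To form an admissible chain, they must lie in $(s,t]$ in the same order as the spike times. Equal spike times a.s. give no chain. Hence the probability that the neurons are connected and give such a chain is at most $(p_n\rho\|H\|(t-s))^k/k!$.

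Now bound $e^W$ by the sum over all chains, including the empty one. If $y$ denotes the quantity under the square root, we get $\E[e^W]\leq\sum_ky^k/(k!)^2\leq e^{2\sqrt y}$.
\end{proof}

In particular, with $c_1=1+2\sqrt{e\rho\|H\|T}$, every fixed configuration with at most one spike per neuron satisfies
\begin{equation}\label{layer}
\Pro\big(A_T(\zeta,\sigma)>c_1\sqrt N\big)\leq e^{-\sqrt N}.
\end{equation}

\begin{lem}\label{mean}
Let $\sigma,\sigma'$ be fixed configurations and $0\leq s\leq t\leq T$.

(i) We have
$$
m_t(\sigma)-m_s(\sigma)\leq C\sqrt{N(t-s)\av\sigma_3},\qquad|m_t(\sigma)-m_t(\sigma')|\leq C\sqrt{N\av{\sigma\sd\sigma'}_3}.
$$

(ii) If $\max_i|\sigma^i|\leq b$, then $\operatorname{Var}A_t(\zeta,\sigma)\leq b\,m_t(\sigma)$ and, for $x>0$,
$$
\Pro\big(|A_t(\zeta,\sigma)-m_t(\sigma)|>x\big)\leq2\exp\Big(-\frac{x^2}{2b(m_t(\sigma)+x)}\Big).
$$

(iii) If $\av\sigma_4\leq M$, then $\E|A_t(\zeta,\sigma)-m_t(\sigma)|\leq C_MN^{3/8}$.
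\end{lem}

\begin{proof}
(i) Split $\sigma$ into layers, the $k$-th layer consisting of the $k$-th spike of each neuron. It has $\ell_k=\#\{i:|\sigma^i|\geq k\}$ points. Apply Lemma~\ref{expo} with $b=1$ and the Jensen inequality to each layer. Then, by the Cauchy--Schwarz inequality,
$$
m_t(\sigma)-m_s(\sigma)\leq C\sum_k\sqrt{(t-s)p_n\ell_k}\leq C\Big((t-s)p_n\sum_kk^2\ell_k\Big)^{1/2}.
$$
Since $\sum_kk^2\ell_k\leq n\av\sigma_3$, the first bound follows. For the second, subadditivity gives $|m_t(\sigma)-m_t(\sigma')|\leq m_t(\sigma\sd\sigma')$.

(ii) Let $Z=A_t(\zeta,\sigma)/b$, and let $Z_i$ be the same quantity with neuron $i$ removed. Looking at one longest chain, we see that $0\leq Z-Z_i\leq1$ and $\sum_i(Z-Z_i)\leq Z$. The Efron--Stein inequality gives $\operatorname{Var}Z\leq\E Z$. For such self-bounding functions of independent variables, Boucheron, Lugosi and Massart \cite{blm} proved that $\Pro(|Z-\E Z|>y)\leq2\exp(-y^2/(2\E Z+2y/3))$.

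(iii) Let $\sigma'$ keep the first $b=\lceil N^{1/4}\rceil$ spikes of each neuron, so that $\av{\sigma\setminus\sigma'}_3\leq M/b$. The quantity to be bounded is at most $\sqrt{b\,m_t(\sigma')}+2m_t(\sigma\setminus\sigma')$, and we apply (i).
\end{proof}

We now recall \cite[Lemma 12]{ftv}, with $[0,T]$ divided into finitely many intervals. Let $S^1,S^2,\dots$ be i.i.d. random sets with at most one point in each interval. Suppose that their mean measure has a density $g$ that is uniformly continuous on each interval. If the $X_i$ are i.i.d. with density $H$ and independent of the $S^i$, then for each $t\leq T$, a.s.,
\begin{equation}\label{lln}
\lim_{k\to\infty}k^{-1/2}A_t\big(\{(s,X_i):i\leq k,\ s\in S^i\}\big)=\Gamma_t(g).
\end{equation}

\begin{lem}\label{iid}
Let $r$ be a deterministic continuous input and $\bar\sigma=(\sigma^{i,r})_{i\leq n}$. Then $\|w_nm(\bar\sigma)-\Phi(r)\|\to0$ in probability. Moreover, $\Phi(r)$ is $1/2$-H\"older, with a constant that stays bounded when $r_T$ does.
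\end{lem}

\begin{proof}
By Lemma~\ref{spikes}, all moments of $|\sigma^r|$ are bounded in terms of $r_T$. Divide $[0,T]$ into intervals of length $\delta$, and let $S\subset\sigma^r$ keep the first spike in each. On the interval starting at $a$, the mean measure of $S$ has density
$$
g_\delta(s)=\E\Big[\lambda(z_s)\exp\Big(-\int_a^s\lambda(z_u)\dd u\Big)\Big],
$$
where $z$ is the trajectory without resets starting from $V^r_a$. By (A1), this is continuous on the closed interval.

Let $\bar S=(S^i)_{i\leq n}$ be obtained in this way from $\bar\sigma$. Since $\sum_i\xi_i/N\to1$ in probability, \eqref{lln} shows that $w_nA_t(\zeta,\bar S)\to w\Gamma_{(t-\theta)_+}(g_\delta)$ in probability. By Lemma~\ref{mean}(iii), the same holds for $w_nm_t(\bar S)$.

As $\delta\to0$, $\int_0^T|h_r-g_\delta|\leq\E[|\sigma^r\setminus S|^3]\to0$. So \eqref{glip} and Lemma~\ref{mean}(i) give the convergence at each fixed $t$. The H\"older bound of Lemma~\ref{mean}(i) makes the convergence uniform and passes to the limit.
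\end{proof}

\section{Convergence of the network}\label{snet}

From now on $\sigma$ is the configuration of the network \eqref{net}. Let $\cG^j$ be the $\sigma$-field generated by all the $(V^i_0,\pi^i)$ and all the columns $\zeta^l$ with $l\neq j$. It is independent of $\zeta^j$.

\begin{lem}\label{cavity}
For each $j$ and $R>0$, there is a $\cG^j$-measurable finite list $\Sigma^j_R$ of configurations, with $\E|\Sigma^j_R|\leq C_R$, such that the following holds. Whenever $t\leq T$ and $r^j_t\leq R$, the configuration $\sigma$ agrees on $[0,t]$ with a member of $\Sigma^j_R$.
\end{lem}

\begin{proof}
Consider the sets $S$ made of a subset of $\cP^j_R$ and at most one point of $\tilde\cP^j_R\setminus\cP^j_R$. Their number is $2^{|\cP^j_R|}(1+|\tilde\cP^j_R\setminus\cP^j_R|)$, whose mean is finite and does not depend on $n$.

For each $S$, solve \eqref{net} with the equations of neuron $j$ replaced by $\sigma^j=S$. This does not use $\zeta^j$. Let $\Sigma^j_R$ list the resulting configurations. If $r^j_t\leq R$, the true train $\sigma^j\cap[0,t]$ is one of the sets $S$, by Lemma~\ref{spikes}(i). For this $S$, the two step-by-step constructions coincide up to time $t$.
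\end{proof}

The next estimate handles unbounded rates on sparse graphs.

\begin{lem}\label{apriori}
For each $\eta\in(0,1)$, there are $R>0$ and events $\Omega=\Omega_n$, invariant under relabelling of the neurons, such that for large $n$ we have $\Pro(\Omega)\geq1-\eta$ and
$$
\Pro\big(\Omega\cap\{r^i_T>R\hbox{ for }i=1\hbox{ or for some }i\hbox{ with }\xi_{i1}=1\}\big)\leq e^{-\sqrt N/20}.
$$
\end{lem}

\begin{proof}
Let $\bar w=\sup_nw_n\sqrt N$. Fix $R_0\geq8\bar wc_1$ so large that $q=32\bar w\rho\|H\|T/R_0\leq\eta/4$. We will choose $R\geq R_0$ below.

A spike of neuron $i$ at time $s$ is \emph{low} if $s\in\cP^i_{R_0}$ and \emph{high} otherwise. A high spike is \emph{early} if $r^i_s\leq R$ and \emph{late} otherwise. Set $x^i_t=r^i_t\ind_{\{r^i_t>R\}}$, with $x^i_t=0$ for $t<0$. By Lemma~\ref{spikes}(ii), neuron $i$ has at most $B=2R/R_0$ early spikes, and at most $2x^i_t/R_0$ late spikes in $[0,t]$. Define $y^j_t$ like $r^j_t$, but using only the low and early spikes. Then
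\begin{equation}\label{split}
r^j_t\leq y^j_t+\frac{2w_n}{R_0}\sum_i\xi_{ij}\,x^i_{t-X_{ij}/\rho}.
\end{equation}

\emph{Step 1.} We find an event $E_j$, with $\Pro(E_j^c)\leq Ce^{-\sqrt N}$, on which $y^j_t\leq r^j_t/2$ whenever $r^j_t>R$. It is the intersection of the three events below.

(a) We have $A_T(\zeta^j,(\cP^i_{R_0})_i)\leq c_2\sqrt N$. By Lemma~\ref{expo} with $b(k)=k$, this fails with probability at most $e^{-\sqrt N}$, for some $c_2$ not depending on $R$. We now fix $R=\max(R_0,4\bar wc_2)$.

(b) In the cloud of $(\zeta^j,(\tilde\cP^i_R)_i)$, every chain arriving by time $T$ and using each neuron at most once has at most $c_3\sqrt N$ points. By Lemma~\ref{expo} with $b=1$, this fails with probability at most $e^{-\sqrt N}$, for some $c_3$. We set $R'=2\bar w(c_2+Bc_3)$.

(c) For each member of $\Sigma^j_{R'}$ and each $k\leq B$, the configuration $\sigma'$ formed by the $k$-th high spikes satisfies $A_T(\zeta^j,\sigma')\leq c_1\sqrt N$. Conditioning on $\cG^j$ and using \eqref{layer}, we see that this fails with probability at most $BC_{R'}e^{-\sqrt N}$.

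The early spikes of $i$ belong to $\tilde\cP^i_R$, so (a) and (b) give $y^j_T\leq R'/2$. This settles the case $r^j_t>R'$. If $r^j_t\leq R'$, then (a), (c) and Lemma~\ref{cavity} give $y^j_t\leq\bar w(c_2+Bc_1)\leq R/2$. This completes the step.

\emph{Step 2.} Let $a=\sqrt N/(8T)$, and set
$$
u_j=\sup_{t\leq T}e^{-at}x^j_t,\qquad Q_{ij}=\frac{4w_n}{R_0}\xi_{ij}e^{-aX_{ij}/\rho},\qquad z_j=w_n\ind_{E_j^c}\sum_i\xi_{ij}(|\cP^i_{R_0}|+B).
$$
Outside $E_j$ we have $y^j_T\leq z_j$. So \eqref{split} and Step 1 yield
\begin{equation}\label{lin}
u_j\leq z_j+\sum_iu_iQ_{ij}.
\end{equation}
The $u_j$ are finite, and $\E[z_j^2]\leq CNe^{-\sqrt N/2}$ by the Cauchy--Schwarz inequality. The $Q_{ij}$ are independent, satisfy $\E[Q_{ij}]\leq q/n$, and are at most $1/4$ for large $n$.

\emph{Step 3.} Give each directed walk $\omega$ on $\{1,\dots,n\}$ the weight $Q(\omega)$, the product of the $Q_{ij}$ along its steps. Let $Z$ be the total weight of the simple directed cycles, including those of length $1$ and $2$. Let $G_i$ be the total weight of the self-avoiding paths from $i$, including the trivial one. We define $\Omega=\{Z\leq1/2\}$. Since $\E Z\leq\sum_{k\geq1}q^k\leq\eta/3$, we have $\Pro(\Omega)\geq1-\eta$.

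Erasing the loops of a walk in chronological order produces a self-avoiding path and an ordered list of simple cycles. These data determine the walk. Indeed, the last cycle was closed at the first vertex of the final path that belongs to it, so the last erasure can be undone, and one proceeds by induction. Hence, on $\Omega$,
$$
\sum_{k\geq0}\sum_j(Q^k)_{ij}\leq G_i\sum_{l\geq0}Z^l\leq2G_i.
$$
In particular $Q^k\to0$, and iterating \eqref{lin} gives $\sum_ju_j\leq2\sum_iz_iG_i$ on $\Omega$.

We claim that $\E[G_i^2]\leq4$. Fix a self-avoiding path $\omega$, and let $M$ be the matrix with entries $q/n$, increased by $1/4$ on the edges of $\omega$. Its row sums are at most $1/2$. Every self-avoiding $\omega'$ satisfies $\E[Q(\omega)Q(\omega')]\leq\E[Q(\omega)]M(\omega')$. Summing over $\omega'$ and then over $\omega$ gives a factor of at most $2$ each time, which proves the claim.

\emph{Step 4.} By exchangeability, $\E[\ind_\Omega u_1]\leq2\E[z_1G_1]\leq C\sqrt Ne^{-\sqrt N/4}$. Since $u_1\geq Re^{-\sqrt N/8}$ when $r^1_T>R$, we get $\Pro(\Omega,\ r^1_T>R)\leq C\sqrt Ne^{-\sqrt N/8}$. By exchangeability again,
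$$
\E\Big[\ind_\Omega\sum_i\xi_{i1}\ind_{\{r^i_T>R\}}\Big]=\E\Big[\ind_{\Omega}\ind_{\{r^1_T>R\}}\sum_j\xi_{1j}\Big]\leq(N+1)\,\Pro(\Omega,\ r^1_T>R)^{1/2}.
$$
The lemma follows.
\end{proof}

We say that an event $E$ holds \emph{whp on} $\Omega$ if $\Pro(\Omega\setminus E)\to0$.

\begin{proof}[Proof of Theorem~\ref{main}]
Fix $\eta$, and take $R$ and $\Omega$ from Lemma~\ref{apriori}. For any configuration, a hat means that we keep only the first $b_i=1+|\cP^i_R|$ spikes of each neuron $i$. Thus $\hat\sigma^i=\sigma^i$ if $r^i_T\leq R$. Define the random input $\kappa^n=w_nm(\hat\sigma)$.

The event $\Omega'=\{n^{-1}\sum_ib_i^4\leq\E[b_1^4]+1\}$ belongs to $\cG^1$ and holds whp. On $\Omega'$, by Lemma~\ref{mean}(i), $\kappa^n$ lies in a fixed compact set $\cK$ of continuous inputs.

\emph{Step 1.} We show that nearly all inputs are close to $\kappa^n$. Condition on $\cG^1$, and apply Lemma~\ref{mean}(iii) to the hatted version of each member of $\Sigma^1_R$. For fixed $t$ and $\delta>0$, this gives
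$$
\Pro\big(\Omega',\ r^1_T\leq R,\ |w_nA_t(\zeta^1,\hat\sigma)-\kappa^n_t|>\delta\big)\leq C\delta^{-1}N^{-1/8}.
$$
By Lemma~\ref{apriori}, whp on $\Omega$ we have $r^1_T\leq R$ and $r^1=w_nA(\zeta^1,\hat\sigma)$. Since $r^1$ is monotone and $\cK$ is equicontinuous, it follows that $\|r^1-\kappa^n\|\leq\delta$ whp on $\Omega$. By exchangeability, for every $\delta>0$,
\begin{equation}\label{common}
\ind_\Omega\,\frac1n\#\big\{i:\ r^i_T>R\hbox{ or }\|r^i-\kappa^n\|>\delta\big\}\longrightarrow0\quad\hbox{in probability.}
\end{equation}

\emph{Step 2.} Let $r\in\cK\setminus\cS_T$. We show that $\Pro(\Omega,\ \|\kappa^n-r\|<\delta)\to0$ for some $\delta>0$. Let $\bar\sigma=(\sigma^{i,r})_i$, and let $\delta^i(r)$ be the i.i.d. radii given by Lemma~\ref{stab}.

On the event considered, $\hat\sigma^i=\bar\sigma^i$ unless $\delta^i(r)<2\delta$ or $i$ is counted in \eqref{common}. Also $|\hat\sigma^i\sd\bar\sigma^i|\leq b_i+|\bar\sigma^i|$, and these bounds are i.i.d. with all moments finite. Lemma~\ref{mean}(i), the Cauchy--Schwarz inequality and the law of large numbers give, on this event,
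$$
\|\kappa^n-w_nm(\bar\sigma)\|\leq C\,\Pro(\delta(r)<2\delta)^{1/4}+o(1).
$$
Here $C$ does not depend on $\delta$, and $o(1)$ tends to $0$ in probability. By Lemma~\ref{iid}, still on this event,
$$
\|r-\Phi(r)\|\leq\delta+C\,\Pro(\delta(r)<2\delta)^{1/4}+o(1).
$$
The left side is a positive constant. For small $\delta$, the event must therefore have vanishing probability.

\emph{Step 3.} Let $\e>0$. The set of $r\in\cK$ at distance at least $\e$ from every solution is compact, so it is covered by finitely many of the balls of Step 2. Hence, whp on $\Omega$, $\kappa^n$ is within $\e$ of a solution. In particular $\cS_T\neq\emptyset$. As $\eta$ is arbitrary, \eqref{common} gives the stated convergence.

Finally, let $\kappa\in\cS_T$. By \eqref{glip} and Lemma~\ref{spikes}(ii), $\kappa_T^2\leq C\,\E|\sigma^\kappa|\leq C(1+\kappa_T)$. So $\cS_T$ is bounded. It is equicontinuous by Lemma~\ref{iid} and closed by Lemma~\ref{stab}, hence compact. Restrictions of solutions are solutions, and a diagonal extraction gives a solution on $[0,\infty)$.
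\end{proof}

\section{Uniqueness and non-uniqueness}\label{suni}

\begin{proof}[Proof of Theorem~\ref{chaos}]
If $\cS_T$ is a singleton, everything follows from Theorem~\ref{main}, exchangeability and Lemma~\ref{stab}. This is the case if $\theta>0$, since $\Phi(r)$ on $[0,t]$ depends only on $r$ on $[0,(t-\theta)_+]$. We now assume $\theta=0$ and (A2).

A \emph{free trajectory} is a solution of $\dd z=F(z)\dd t+\dd\kappa$. Free trajectories with the same input do not cross, and they dominate the corresponding solutions of $z'=F(z)$.

\emph{Step 1.} Suppose that $\lambda(\alpha)=F(\alpha)=0$ and $f_0([0,\alpha])=1$. Without input no potential exceeds $\alpha$. So the network never spikes, $0$ is a solution, and the convergence is trivial. If moreover $v=\max\operatorname{supp}f_0<\alpha$, any solution vanishes until the free trajectory from $v$ reaches $\alpha$. This never happens, because $\alpha$ is an equilibrium of $z'=F(z)$. So the solution is unique.

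We exclude this situation from now on. If $\lambda(\alpha)>0$, or if $F(\alpha)\geq0$ and $f_0((\alpha,\infty))>0$, then $h_\kappa>0$ everywhere. In the first case $\lambda$ is positive, and in the second a neuron starting above $\alpha$ stays there until it spikes. Hence $h_\kappa$ can vanish only if $\lambda(\alpha)=0$ and $F(\alpha)\neq0$.

\emph{Step 2.} Let $\kappa,\tilde\kappa\in\cS_T$, with rates $h,\tilde h$, and set $D(t)=\sup_{[0,t]}|\kappa-\tilde\kappa|$. Two free trajectories $z,\tilde z$, driven by $\kappa,\tilde\kappa$ from the same point at the same time, satisfy $|z(t)-\tilde z(t)|\leq CD(t)$. To see this, apply the Gronwall lemma from the last time at which they were equal. This uses only an upper bound on $F'$ over the range of the potentials, which (A2) and \eqref{gron} provide.

Let $\tau$ be the first time at which exactly one of $V^\kappa,V^{\tilde\kappa}$ spikes. By (A2),
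$$
\Pro(\tau\leq t)=\E\int_0^{t\land\tau}|\lambda(V^\kappa_s)-\lambda(V^{\tilde\kappa}_s)|\dd s\leq C\int_0^tD(s)\dd s.
$$
Given the past at time $\tau$, the mean number of later spikes is bounded by a constant, by Lemma~\ref{spikes}(i). Therefore
\begin{equation}\label{l1}
\int_0^t|h-\tilde h|\leq\E\big|(\sigma^\kappa\sd\sigma^{\tilde\kappa})\cap[0,t]\big|\leq C\int_0^tD(s)\dd s.
\end{equation}
Suppose that $t_0=\sup\{t:D(t)=0\}<T$. Then $h=\tilde h$ on $[0,t_0]$. If $h(t_0)>0$, then \eqref{glip} and \eqref{l1} give $D(t)\leq C\int_{t_0}^tD$ near $t_0$, which contradicts the definition of $t_0$.

\emph{Step 3.} So $h(t_0)=0$, $F(\alpha)\neq0$, and the law $\mu$ of $V^\kappa_{t_0}$ is carried by $[0,\alpha]$. Let $I=[t_0,t_0+\e]$ and $D=D(t_0+\e)>0$. By \eqref{glip}, we reach a contradiction if $\int_I|\sqrt h-\sqrt{\tilde h}|=o(D)$ as $\e\to0$.

Let $z_v$ be the free trajectory starting from $v$ at time $t_0$. The first spike after $t_0$ has density
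$$
g(t)=\int\lambda(z_v(t))S_v(t)\mu(\dd v),\qquad S_v(t)=\exp\Big(-\int_{t_0}^t\lambda(z_v(s))\dd s\Big).
$$
Tildes denote the same objects for $\tilde\kappa$. We claim that, for small $\e$,
\begin{equation}\label{first}
|\sqrt h-\sqrt{\tilde h}|\leq|\sqrt g-\sqrt{\tilde g}|+CD\quad\hbox{on }I.
\end{equation}
If $\alpha>0$, no neuron spikes twice in $I$, so $h=g$ and $\tilde h=\tilde g$.

If $\alpha=0$, then $\mu=\delta_0$ and $F(0)>0$. We have $h(t)=g(t)+\int_{t_0}^th(s)k(s,t)\dd s$, where $k(s,\cdot)$ is the density of the next spike after a reset at $s$. For $s\leq t$ in $I$, monotonicity gives
$$
k(s,t)\leq\lambda(z_0(t))\leq Cg(t),\qquad\tilde h(s)\leq\lambda(\tilde z_0(t))\leq C\tilde g(t).
$$
Also $|k-\tilde k|\leq CD$. With \eqref{l1}, this gives $|h-\tilde h|\leq|g-\tilde g|+CD(g+\tilde g)$. Dividing by $\sqrt h+\sqrt{\tilde h}\geq\sqrt g+\sqrt{\tilde g}$ proves \eqref{first}.

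\emph{Step 4.} It remains to show that $\int_I|\sqrt g-\sqrt{\tilde g}|=o(D)$.

Suppose first that $F(\alpha)<0$. If $\sqrt\lambda$ is locally Lipschitz, the triangle inequality in $L^2(\mu)$ gives $|\sqrt g-\sqrt{\tilde g}|\leq CD$ on $I$, which suffices. If $H$ is maximal at $0$, then $\kappa'$ and $\tilde\kappa'$ are continuous and vanish at $t_0$. So $z_\alpha$ and $\tilde z_\alpha$ decrease near $t_0$, and $g=\tilde g=0$ on $I$.

Suppose now that $F(\alpha)>0$. We turn the error in position into a shift in time. On a fixed short interval after $t_0$, only starting points $v$ close to $\alpha$ contribute to $g$ or $\tilde g$, and their trajectories increase with speed at least $c$. So with $\delta=CD$ and $C$ large, they satisfy $\max(z_v(t),\tilde z_v(t))\leq z_v(t+\delta)$ for $t\in I$. Also $\max(S_v(t),\tilde S_v(t))\leq e^{CD}S_v(t+\delta)$. Since $\lambda$ is non-decreasing, $\max(g(t),\tilde g(t))\leq e^{CD}g(t+\delta)$. Hence
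$$
\int_I(\sqrt{\tilde g}-\sqrt g)_+\leq\int_I\big(e^{CD/2}\sqrt{g(t+\delta)}-\sqrt{g(t)}\big)\dd t\leq CD\sup_{[t_0,t_0+\e+\delta]}\sqrt g.
$$
This is $o(D)$, because $g$ is continuous and $g(t_0)=0$. Exchanging $\kappa$ and $\tilde\kappa$ ends the proof.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{counter}]
Take $L=1$, $H=1$ and $\rho=1/2$, so that the equation is $\kappa'=w\sqrt{h_\kappa}$. Let $f_0=(\delta_1+\delta_3)/2$. Let $F\leq0$ be Lipschitz, equal to $-1$ on $[1/2,2]$ and to $0$ on $\{0\}\cup[3,\infty)$. Set
$$
\lambda(v)=(v-1)_+^\beta\hbox{ on }[0,2],\qquad v-1\hbox{ on }[2,3],\qquad\frac2{7-2v}\hbox{ on }[3,\tfrac{13}4],\qquad4\hbox{ beyond}.
$$
Let $w\in[1/2,2]$, let $\kappa$ be any solution, and put $x_t=\kappa_t-t$. Since $\kappa'\leq4$, no neuron spikes twice before time $1/16$. Until then, the two free trajectories are $1+x_t$ and $3+\kappa_t$. Thus
$$
h_\kappa(t)=\tfrac12(x_t)_+^\beta\,e^{-\int_0^t(x_s)_+^\beta\dd s}+g(t),\qquad g(t)=\frac1{1-2\kappa_t}\exp\Big(-\int_0^t\frac{2\,\dd s}{1-2\kappa_s}\Big).
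$$
We have $g=1$ when $x=0$, so $|g(t)-1|\leq C\sup_{[0,t]}|x|$. Also $x'_0=w-1$. Below, $t_1>0$ is small and does not depend on $w$ or $\kappa$.

Let $w>1$. As long as $x$ has been increasing and $t\leq t_1$, we have $h_\kappa\geq1+x^\beta/4$, because $\beta<1$. Hence $x'>x^\beta/10$. So $x$ keeps increasing, and $x_{t_1}\geq2\e$, where $2\e=((1-\beta)t_1/10)^{1/(1-\beta)}$.

Let $w<1$. As long as $x\leq0$, we have $|x'_t-(w-1)|\leq C\sup_{[0,t]}|x|$. The Gronwall lemma gives $|x_t|\leq C(1-w)t$, whence $x'_t\leq(w-1)(1-Ct)<0$ for $t\leq t_1$. So $x_{t_1}\leq0$.

Now apply Theorem~\ref{main} with $w_n=w/\sqrt N$. We always have $V^1_{t_1}\leq3+r^1_{t_1}$. Equality holds if $V^1_0=3$ and $\pi^1$ has no atom in $[0,t_1]\times[0,4]$. So $\Pro(V^1_{t_1}>3+t_1+\e/2)\to0$ for each $w<1$, while $\liminf\Pro(V^1_{t_1}>3+t_1+\e)\geq e^{-4t_1}/2$ for each $w>1$. It suffices to let $w_n\sqrt N$ run through the values $1+(-1)^k/k$, $k\geq2$, staying long enough at each.
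\end{proof}

\section{The rate of convergence}\label{srate}

We assume (A3), and rescale the dendrite so that $\rho=1$.

\subsection{Poisson clouds}
Let $\cL_m$ be the size of a longest chain, for the coordinatewise order, of a homogeneous Poisson process with mean $m$ in a rectangle. We use two known facts. First, for large $m$,
\begin{equation}\label{bdj}
\E[\cL_m]\leq2\sqrt m-cm^{1/6},\qquad\operatorname{Var}\cL_m\leq Cm^{1/3};
\end{equation}
see \cite{bdj} and \cite[Lemma 2.1]{djp}. Second, $\Pro(|\cL_m-2\sqrt m|\geq xm^{1/6})\leq2e^{-cx^{3/2}}$ for large $m$ and $x$; see \cite{lm,lmr} and \cite[Theorems 1.2 and 1.3]{bss}.

Fix $\eta\in(0,1/200)$. The second fact, monotonicity and a union bound over a grid give the following statement.

\smallskip
(U): Take a homogeneous Poisson process with mean at most $CN$ in a rectangle. For large $N$, with probability at least $1-e^{-N^\eta}$, each subrectangle with mean $m$ has a longest chain of size within $N^\eta(1+m)^{1/6}$ of $2\sqrt m$.
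\smallskip

We set $\tau=N^{-1/8}$. A \emph{path} is a $1$-Lipschitz function $\beta$. Every chain lies on a path, by linear interpolation and constant extension. Given a function $G$ on $\R^2$, the \emph{value} of a path is $\int\sqrt{2G(s,\beta(s))(1-\beta'(s)^2)}\,\dd s$. In the next two lemmas, $G$ and $g$ may depend on $N$, provided their bounds and Lipschitz constants do not.

\begin{lem}\label{block}
Let $G$ be Lipschitz and lie between two positive constants. Let $\Pi$ be a Poisson process with intensity $NG$. Whp, the following holds for all $P\preceq Q$ in a given bounded set whose times differ by at most $\tau$. Let $S$ be the value of the segment $[P,Q]$.

(i) Every path from $P$ to $Q$ has value at most $S+C\tau^3$.

(ii) Every chain of $\Pi$ between $P$ and $Q$ has at most $\sqrt NS+CN^{1/8+\eta}$ points.

(iii) Some chain of $\Pi$ between $P$ and $Q$ has at least $\sqrt NS-CN^{1/8+\eta}$ points and stays within distance $CN^{-1/4+\eta}$ of the segment.
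\end{lem}

\begin{proof}
Use the coordinates $u=s+x$ and $v=s-x$, translated so that $P=(0,0)$ and $Q=(a,b)$, with $a,b\leq2\tau$. The order becomes coordinatewise. Moving $P$ and $Q$ to a grid of mesh $N^{-2}$ changes $\sqrt NS$ by $o(1)$. So we may treat one pair with $a,b>0$, provided the failure probability is smaller than any power of $N$. This will follow from (U).

Let $G_0(u)$ be the value of $G$ at the point $(u,bu/a)$, and set
$$
U=\frac{\int_0^uG_0}{\int_0^aG_0},\qquad V=\frac vb,\qquad m=\frac{Nb}2\int_0^aG_0\leq CN\tau^2.
$$
The oscillation of $G_0$ is $O(\tau)$. Hence $|U-u/a|\leq C\tau$ and
$$
\sqrt NS=\sqrt{2Nb/a}\int_0^a\sqrt{G_0}=2\sqrt m\,(1+O(\tau^2)).
$$
Note that $\sqrt m\,\tau^2$ and $m^{1/6}$ are $O(N^{1/8})$. In the coordinates $(U,V)\in[0,1]^2$, the intensity of $\Pi$ is
\begin{equation}\label{band}
mG/G_0=m\big(1+O(\tau|U-V|+\tau^2)\big).
\end{equation}
Call $\max|U-V|$ the \emph{deviation} of a path or a chain. At a point where $|U-V|=y$, we have the elementary inequality
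\begin{equation}\label{bhat}
\sqrt{UV}+\sqrt{(1-U)(1-V)}\leq1-y^2/2.
\end{equation}

Consider a path with deviation $y$. Apply the Cauchy--Schwarz inequality before and after a point where the deviation is attained. Then $\sqrt N$ times its value is at most
$$
2\sqrt m\,\big(1+C\tau(y+\tau)\big)(1-y^2/2)\leq2\sqrt m\,(1+C\tau^2).
$$
This proves (i).

For each positive multiple $y'\leq2$ of $\tau$, \eqref{band} shows that $\Pi\cap\{|U-V|\leq y'\}$ is contained in a homogeneous process on the square with mean $m(1+C\tau y')$. Apply (U) to each of these processes. For a chain with deviation $y$, choose $y'\in[y,y+\tau]$. By \eqref{bhat}, its size obeys the bound of the last display, up to an error $CN^{1/8+\eta}$. This proves (ii).

For (iii) we may assume $m\geq N^{1/4}$. Let $y=N^\eta m^{-1/6}$. On $\{|U-V|\leq y\}$, $\Pi$ contains the restriction of a homogeneous process on the square with mean $m'=m(1-C\tau(y+\tau))$. By (U), a longest chain of that process has at least $2\sqrt{m'}-CN^\eta m^{1/6}$ points. This is at least $2\sqrt m-CN^{1/8+\eta}$.

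By (U) and \eqref{bhat}, a deviation of $y$ or more would cost $c\sqrt m\,y^2=cN^{2\eta}m^{1/6}$ points. So this chain has deviation less than $y$, and it lies in $\Pi$. Its distance to the segment is at most
$$
C\min(a,b)(y+\tau)\leq C\sqrt{m/N}\,(y+\tau)\leq CN^{-1/4+\eta}.\qedhere
$$
\end{proof}

\begin{lem}\label{poisson}
Let $g$ be Lipschitz on $[0,T]$ and lie between two positive constants. Let $\e>0$.

(i) Fix a finite partition of $[0,T]$ into intervals $J$. Suppose that the restriction of $\Pi$ to each $J\times[0,L]$ is a Poisson process with intensity $Ng(s)H(x)$; these restrictions may be dependent. Then whp $\sup_{t\leq T}|A_t(\Pi)-\sqrt N\Gamma_t(g)|\leq N^{1/4+\e}$.

(ii) Suppose that $\Pi$ is a Poisson process with this intensity, that $g$ is a fixed $C^1$-function, and that $H(x)\leq H(0)-cx$. Then whp $A_T(\Pi)\leq\sqrt N\Gamma_T(g)-N^{1/4-\e}$.
\end{lem}

\begin{proof}
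The proof does not use that $H$ has integral $1$. We take $\eta<\e/20$.

\emph{Point (i).} We may assume that $H$ is positive. Indeed, if $H$ is maximal at $0$, we replace it by $\max(H,H(0)/2)$ for the upper bound, and we shorten the dendrite for the lower bound. Neither operation changes $\Gamma$. Then $t\mapsto\Gamma_t(g)$ is Lipschitz, as one sees by using the path $(\beta-\delta)_+$ on $[0,t-\delta]$ in \eqref{gamma}.

Extend $G=gH$, and each restriction of $\Pi$, to the plane, and apply Lemma~\ref{block}. Refine the partition into $O(N^{1/8})$ blocks of length at most $\tau$.

A chain counted in $A_t$ lies on a path in $[0,L]$ ending at $(t,0)$. The polygon through the positions of this path at the ends of the blocks, and at time $t$, is admissible in \eqref{gamma}. Summing Lemma~\ref{block}(ii) gives $A_t\leq\sqrt N\Gamma_t(g)+CN^{1/4+\eta}$.

Conversely, let $z=N^{-1/4+2\eta}$. We may assume $t>z$. Take a path $\beta$ whose value is within $z$ of $\Gamma_{t-z}(g)$. The path $z+(1-2z/L)\beta$ lies in $[z,L-z]$, ends at $(t-z,z)\preceq(t,0)$, and has value at least $\Gamma_t(g)-Cz$. Apply Lemma~\ref{block}(i) and (iii) along this path, block by block. The chains obtained stay in $[0,L]$ and can be concatenated. Hence $A_t\geq\sqrt N\Gamma_t(g)-CN^{1/4+2\eta}$.

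\emph{Point (ii).} The slope of $H$ keeps long chains close to the soma. We show that they then pay the correction in \eqref{bdj} once per block, for blocks slightly longer than $\tau$.

Enlarging $\Pi$, we may assume that $H(x)=H(0)-cx>0$ on $[0,L]$. Extend $g$ to a positive $C^1$-function. Let $\psi(s)=\sqrt N\int_0^s\sqrt{2H(0)g}$, so that $\psi(T)=\sqrt N\Gamma_T(g)$. Let $Y=N^{-1/4+2\eta}$. By Lemma~\ref{block}(ii), whp, a path that stays above $Y$ during $[s,s+d]$ meets at most
\begin{equation}\label{far}
\psi(s+d)-\psi(s)-c\,dN^{1/4+2\eta}+CN^{1/8+\eta}
\end{equation}
points of $\Pi$ in that interval. We also note that, for any constants $C_0,c_0>0$, all large $N$ and all $d\geq0$,
\begin{equation}\label{absorb}
C_0N^\eta\big((d+\tau)\sqrt N\big)^{1/3}-c_0\,dN^{1/4+2\eta}\leq CN^{1/8+\eta}.
\end{equation}

Since $g$ is $C^1$, $\sqrt{g(s+x)g(s-x)}=g(s)(1+o(x))$ uniformly in $s\in[0,T]$. So, on a fixed strip $0\leq x\leq x_0$, $\Pi$ is contained in a planar Poisson process $\Pi_0$ with intensity $NH(0)\sqrt{g(s+x)g(s-x)}$. The map $(s,x)\mapsto\frac12(\psi(s+x),\psi(s-x))$ sends $\preceq$ to the coordinatewise order and $\Pi_0$ to a process of unit intensity. We apply (U) to this image. Let $\cL(P,Q)$ be the size of a longest chain of $\Pi_0$ between $P$ and $Q$.

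Divide $[0,T]$ into equal blocks of length $D\sim N^{-1/8+15\eta}$. For a block $[s,s']$, set $P_0=(s-\tau,0)$, $Q_0=(s'+\tau,0)$ and
$$
\Delta=\cL(P_0,Q_0)-\psi(s'+\tau)+\psi(s-\tau).
$$
We claim that whp, in each block, every path meets at most
\begin{equation}\label{claim}
\psi(s')-\psi(s)+\Delta+CN^{1/8+4\eta}
\end{equation}
points of $\Pi$. If the path stays above $Y$, this follows from \eqref{far}, \eqref{absorb} and the bound $\Delta\geq-CN^\eta(D\sqrt N)^{1/3}$ given by (U).

Otherwise, let $P$ and $Q$ be its first and last points of height at most $Y$ in the block, and let $s+d$ be the time of $P$. We have $P_0\preceq P$, since $Y\leq\tau$. The sides $a,b$ of the image rectangle satisfy
$$
a+b=\psi(s+d)-\psi(s-\tau)+O(\sqrt NY^2),\qquad|a-b|\leq C\sqrt NY.
$$
Now $2\sqrt{ab}\geq a+b-(a-b)^2/(a+b)$, and $\sqrt NY^2/\tau=N^{1/8+4\eta}$. So (U) gives
$$
\cL(P_0,P)\geq\psi(s+d)-\psi(s-\tau)-CN^{1/8+4\eta}-CN^\eta\big((d+\tau)\sqrt N\big)^{1/3}.
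$$
By \eqref{far} and \eqref{absorb}, the number of points met in the block before $P$ is at most
$$
\cL(P_0,P)-\psi(s)+\psi(s-\tau)+CN^{1/8+4\eta}.
$$
The symmetric bound holds after $Q$. Between $P$ and $Q$ the path stays below $Y+D\leq x_0$, so it meets at most $\cL(P,Q)$ points. Since $\cL(P_0,P)+\cL(P,Q)+\cL(Q,Q_0)\leq\cL(P_0,Q_0)+2$, the claim follows.

By \eqref{bdj}, $\E\Delta\leq-cN^{1/8+5\eta}$ and $\operatorname{Var}\Delta\leq CN^{1/4+10\eta}$. The variables $\Delta$ of non-adjacent blocks are independent. We sum \eqref{claim} over the $T/D$ blocks and use the Chebyshev inequality. This gives $A_T(\Pi)\leq\psi(T)-cN^{1/4-10\eta}$ whp.
\end{proof}

\subsection{Back to the network}

\begin{proof}[Proof of Theorem~\ref{rate}]
Write $h=h_\kappa$ and $\bar V^i=V^{i,\kappa}$. The assumptions on $H$ make $\kappa$ Lipschitz, as in the proof of Lemma~\ref{poisson}. So $\bar V^i$ is bounded, is Lipschitz between its jumps, and jumps at a bounded rate. Hence $h$ is Lipschitz. It is positive by Step 1 of the proof of Theorem~\ref{chaos}.

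\emph{Point (i).} Fix $\e\in(0,1/12)$, and set $\e_0=N^{-1/4+\e}$. Take $R$ and $\Omega$ from Lemma~\ref{apriori}. We show that $\|r^1-\kappa\|\leq C\e_0$ whp on $\Omega$. This suffices, because $\e$ and $\Pro(\Omega^c)$ can be taken arbitrarily small and Lemma~\ref{stab} controls the potential.

\emph{Step 1.} A neuron with $r^i_T\leq R$ has a bounded potential, which must rise by $\alpha$ between two spikes. So it spikes at most $b$ times, for some constant $b$. A hat now means that we keep the first $b$ spikes of each neuron, and we set $\kappa^n=w_nm(\hat\sigma)$. Call $i$ \emph{good} if $r^i_T\leq R$ and $\|r^i-\kappa^n\|\leq\e_0/4$.

For any fixed configuration $\sigma'$, Lemma~\ref{mean}(i)--(ii), used on a time grid of mesh $1/N$, gives
$$
\Pro\big(w_n\|A(\zeta,\hat\sigma')-m(\hat\sigma')\|>\e_0/4\big)\leq CNe^{-cN^{2\e}}.
$$
By Lemmas~\ref{cavity} and \ref{apriori}, $\Pro(\Omega,\ i\hbox{ is not good})\leq e^{-N^\e}$ for large $n$.

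Let $\zeta=(\xi_i,X_i)_i$ be a further column, independent of the network, and let $I=\{i:\xi_i=1\}$. Whp on $\Omega$, every $i\in I$ is good and
\begin{equation}\label{test}
\|w_nA(\zeta,\sigma)-\kappa^n\|\leq\e_0/4.
\end{equation}

\emph{Step 2.} Let $\e(t)=\e_0e^{Kt}$, with $K$ to be chosen, and let
$$
t_*=\inf\{t:|\kappa^n_t-\kappa_t|\geq\e(t)\}\land T.
$$
The constants below do not depend on $K$, once $n$ is large.

If $i$ is good and $t\leq t_*$, then $\sup_{[0,t]}|r^i-\kappa|\leq2\e(t)$. As in Lemma~\ref{stab}, it follows that $|\lambda(V^i_{t-})-\lambda(\bar V^i_{t-})|\leq C\e(t)$, unless $\pi^i$ has an atom $(s,u)$ with $s<t$ and $|u-\lambda(\bar V^i_{s-})|\leq C\e(s)$. The times of the first such atoms are i.i.d., and their distribution function is at most $C\e(t)$. Their empirical distribution function over $I$ is whp uniformly within $N^{-1/3}$ of it, by the Dvoretzky--Kiefer--Wolfowitz inequality.

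Likewise, whp $|\sum_{i\in I}\lambda(\bar V^i_{t-})-Nh(t)|\leq N^{2/3}$ for all $t$. This follows from the Bernstein inequality on a grid of mesh $1/N$, since $h$ is Lipschitz and $\lambda(\bar V^i_t)-Ct$ is non-increasing. Altogether, whp on $\Omega$,
\begin{equation}\label{inten}
Ng_-(t)\leq\sum_{i\in I}\lambda(V^i_{t-})\leq Ng_+(t)\quad\hbox{for all }t\leq t_*,
\end{equation}
where $g_\pm(t)=h(t)\pm C\e(t)$.

Finally, since $\kappa$ is Lipschitz and $\alpha>0$, there is a constant $\delta>0$ such that the spikes of a good neuron up to time $t_*$ are more than $\delta$ apart. We partition $[0,T]$ into finitely many intervals $J$ of length at most $\delta$.

\emph{Step 3.} The point process $\bigcup_{i\in I}\sigma^i$ has the predictable intensity appearing in \eqref{inten}. By Poisson embedding \cite{bm}, on an enlarged space it is the set of times of those atoms of a unit Poisson measure $\pi^*$ that lie under the graph of this intensity. We carry out this construction independently of the positions $(X_i)_i$ of $\zeta$.

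In each interval $J$, we mark the atoms of $\pi^*$ as follows. An atom that corresponds to the first spike of $i$ in $J$ gets the mark $X_i$. Every other atom gets a new independent mark with density $H$. Given the network, $I$ and $\pi^*$, the marks within $J$ are i.i.d.

Let $\Pi_\pm$ be the set of pairs (time, mark) of the atoms under the graph of $Ng_\pm$. Lemma~\ref{poisson}(i) applies to $\Pi_\pm$. On the event of Step 2, the cloud $\{(s,X_i):i\in I,\ s\in\sigma^i\}$ lies between $\Pi_-$ and $\Pi_+$ up to time $t_*$. Using \eqref{glip} and the positivity of $h$, we get, whp on $\Omega$ and for all $t\leq t_*$,
$$
|w_nA_t(\zeta,\sigma)-\kappa_t|\leq C_1\int_0^t\e(s)\dd s+wN^{-1/4+\e/2}.
$$
Choose $K=4C_1$. With \eqref{test}, this gives $|\kappa^n_t-\kappa_t|\leq\frac34\e(t)$ for $t\leq t_*$. By continuity, $t_*=T$. Since neuron $1$ is good whp on $\Omega$, point (i) follows.

\emph{Point (ii).} Choose $t_0\in(0,\theta]$ smaller than the time that $z'=F(z)$ needs to go from $0$ to $\alpha$. On $[0,t_0]$ all inputs vanish. So, on this interval, the neurons are i.i.d., are independent of the synapses, and spike at most once. Moreover, $h$ is $C^1$ there.

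The set $\{(s,X_{i1}):\xi_{i1}=1,\ s\in\sigma^i\cap[0,t_0]\}$ thus consists of a binomial number of i.i.d. points, with mean measure $Nh(s)H(x)\dd s\,\dd x$. It can be coupled to lie, whp, inside a Poisson process with intensity $N'h(s)H(x)$, where $N'=N+N^{2/3}$. Apply Lemma~\ref{poisson}(ii) on $[0,t_0]$, with $\e/2$ in place of $\e<1/12$. Since $\sqrt{N'}-\sqrt N\leq N^{1/6}$, we obtain whp
$$
r^1_{\theta+t_0}\leq w\Gamma_{t_0}(h)-N^{-1/4-\e}=\kappa_{\theta+t_0}-N^{-1/4-\e}.\qedhere
$$
\end{proof}

\end{document}
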